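\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theor*}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[The maximal Cauchy Integral on chord-arc curves]{A short proof of Puliatti's theorem on the maximal Cauchy Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Puliatti proved that the Cauchy Integral on an asymptotically conformal chord-arc curve satisfies $T_*f\lesssim M^2(Tf)$ exactly when the second differences of a bilipschitz parametrization are $O(\epsilon/|\log\epsilon|)$. We give a short proof based on an exact formula for the truncated integrals. It works on every chord-arc curve, so the assumption of asymptotic conformality can be dropped.
\end{abstract}

\subjclass[2020]{Primary 42B20, 30E20, 42B25}
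\keywords{Cauchy integral, Cotlar's inequality, iterated maximal function, chord-arc curve}

\maketitle

\section{Introduction}

Let $T$ be a smooth homogeneous Calder\'on-Zygmund operator on $\mathbb{R}^n$, let $T_*$ be its maximal truncation and let $M$ be the Hardy-Littlewood maximal operator. Cotlar's inequality bounds $T_*f$ pointwise by a multiple of $M(Tf)+Mf$. For some operators there is a bound in terms of $Tf$ alone. One has $T_*f\le C\,M(Tf)$ for the Beurling transform \cite{MV} and for all even higher order Riesz transforms \cite{MOV}. The odd ones satisfy
\begin{equation}\label{odd}
T_*f\le C\,M^2(Tf),
\end{equation}
where $M^2=M\circ M$ (see \cite{MOPV}).

For the Cauchy Integral on a curve, the validity of \eqref{odd} depends on the geometry. Girela-Sarri\'on \cite{G} showed that it fails at a corner, and that it holds on closed $C^1$ curves whose unit tangent has modulus of continuity $O(1/|\log\delta|)$. Puliatti \cite{P} then found a necessary and sufficient condition within the class of asymptotically conformal chord-arc curves. Asymptotic conformality means that
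\[
\frac{|z_1-w|+|w-z_2|}{|z_1-z_2|}\to 1\quad\text{as }|z_1-z_2|\to0,
\]
uniformly for $z_1,z_2$ on the curve and $w$ on the smaller arc between them. The purpose of this paper is to give a simpler proof of Puliatti's theorem, in which this hypothesis plays no role.

We use the definitions of \cite{P}. A chord-arc curve $\Gamma$ is a bilipschitz image of a circle in the plane. A bilipschitz parametrization of $\Gamma$ is a map $\gamma$ from $\mathbb{R}$ onto $\Gamma$, of period $P$, such that for some $L\ge1$
\begin{equation}\label{bilip}
L^{-1}|x-y|\le|\gamma(x)-\gamma(y)|\le L\,|x-y|,\qquad |x-y|\le P/2.
\end{equation}
In particular $L^{-1}\le|\gamma'|\le L$ almost everywhere. Let $\mu$ be arc-length on $\Gamma$. For $z=\gamma(x)$ put $\Gamma_{z,r}=\gamma\big((x-r,x+r)\big)$ and
\[
Mf(z)=\sup_{r>0}\frac{1}{\mu(\Gamma_{z,r})}\int_{\Gamma_{z,r}}|f|\,d\mu,
\qquad
T_\epsilon f(z)=\frac{1}{\pi i}\int_{\Gamma\setminus\Gamma_{z,\epsilon}}\frac{f(w)}{w-z}\,dw.
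\]
The Cauchy Integral and the maximal Cauchy Integral are
\[
Tf(z)=\lim_{\epsilon\to0}T_\epsilon f(z),\qquad T_*f(z)=\sup_{\epsilon>0}|T_\epsilon f(z)|.
\]

We prove the following statement. For asymptotically conformal curves it is the main theorem of \cite{P}.

\begin{theor*}
Let $\Gamma$ be any chord-arc curve and let $\gamma$ be a bilipschitz parametrization of $\Gamma$ of period $P$. There is a constant $C$ such that
\begin{equation}\label{m2}
T_*f(z)\le C\,M^2(Tf)(z),\qquad z\in\Gamma,\quad f\in L^2(\Gamma,\mu),
\end{equation}
if and only if there is a constant $C'$ such that
\begin{equation}\label{second}
|\gamma(x+\epsilon)+\gamma(x-\epsilon)-2\gamma(x)|\le C'\frac{\epsilon}{|\log\epsilon|},\qquad x\in\mathbb{R},\quad 0<\epsilon<P.
\end{equation}
\end{theor*}

At $\epsilon=1$ the right side of \eqref{second} is read as $+\infty$. The left side never exceeds $2L\epsilon$, so the condition is a restriction only as $\epsilon\to0$.

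The proof in \cite{P} follows the scheme of \cite[Section 4]{MOPV} and \cite{G}, in which $T_\epsilon f$ is written as an integral of $Tf$ against a kernel. The local part of that integral is controlled through a $BMO$ bound, the John-Nirenberg inequality and the comparison of $M^2$ with the $L\log L$ maximal operator. The distant part produces a difference of logarithms $F(x,\epsilon)$. To compare $F$ with the second difference of $\gamma$, Puliatti builds a special branch cut, using asymptotic conformality, and a path avoiding it, using Tukia's bilipschitz extension theorem. Large truncations are treated separately.

We keep two ideas from these works. The first is to express $T_\epsilon f$ through $Tf$ by inverting $T$, as in \cite{MV,MOPV,G}. The second is to pass through the logarithmic decay of $F$: our Lemma \ref{reduction} is essentially Lemma 2 of \cite{P}, which builds on \cite{G}, and we prove it anew. There are two simplifications. We write the whole error term, at every scale, as one absolutely convergent double integral, which a change of variables bounds by $M^2(Tf)$. No $BMO$ or Orlicz space theory is needed. We also define $F$ by an integral, so that it is visibly continuous in $(x,\epsilon)$. The connectedness of a strip then replaces the geometric constructions. The only deep result we use, as does \cite{P}, is that $T$ is a well defined bounded operator on $L^2(\Gamma,\mu)$.

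Section 2 contains the estimate for the double integral and the formula for $T_\epsilon f$. In Section 3 we reduce \eqref{m2} to the decay of $F$, and in Section 4 we show that this decay is equivalent to \eqref{second}. Section 5, which the proof does not use, gives an explicit spiral satisfying both conditions.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points, scales and functions involved. Neither \eqref{m2} nor \eqref{second} is affected by reversing the orientation, so we assume that $\gamma$ runs counterclockwise and orient $\Gamma$ accordingly. Since $T_\epsilon f=0$ for $\epsilon\ge P/2$, we consider only truncations with $0<\epsilon<P/2$.

\section{Two auxiliary Lemmas}

We first recall the classical facts that we need. On any chord-arc curve, $Tf$ exists almost everywhere for each $f\in L^2(\Gamma,\mu)$, and $T$ is bounded on $L^2(\Gamma,\mu)$ \cite{C,CMM,D}.\footnote{These results are usually stated for truncation by discs. If $\gamma'(x)$ exists and $z=\gamma(x)$, the part of $\Gamma$ within distance $|\gamma'(x)|\epsilon$ of $z$ differs from $\Gamma_{z,\epsilon}$ by a set of length $o(\epsilon)$, at distance comparable to $\epsilon$ from $z$. So the two principal values agree if $z$ is also a Lebesgue point of $f$.} Moreover,
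\begin{equation}\label{classical}
T1=1\ \text{ a.e.},\qquad T(Tf)=f\ \text{ a.e.},\qquad \int_\Gamma Tf\,dw=-\int_\Gamma f\,dw.
\end{equation}
The first identity is the half-residue formula, valid wherever $\gamma$ is differentiable. To get the other two, let $r_a(w)=1/(w-a)$ with $a\notin\Gamma$. Partial fractions and $T1=1$ give $Tr_a=-r_a$ if $a$ is inside $\Gamma$. If $a$ is outside they give $Tr_a=r_a$, and then $\int_\Gamma r_a\,dw=0$. So both identities hold for every $r_a$. They extend to $L^2(\Gamma,\mu)$ by continuity, because on a compact set of zero area the $r_a$ span a dense subspace of the continuous functions (the Hartogs-Rosenthal theorem \cite{HR}).

Given $z=\gamma(x)$ and $0<\epsilon<P/2$, we write from now on
\[
J=\Gamma_{z,\epsilon},\qquad E=\Gamma\setminus J.
\]
The first lemma involves no cancellation. Its last step is an elementary instance of the link between $M$ and $L\log L$ found by Stein \cite{S}.

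\begin{lemm}\label{size}
For $g\in L^2(\Gamma,\mu)$ we have
\begin{align}
\int_E\frac{|g(u)|}{|u-z|}\,d\mu(u)&\lesssim \log\frac{P}{\epsilon}\;Mg(z),\label{single}\\
\int_E\int_J\frac{|g(u)|+|g(v)|}{|u-z|\,|u-v|}\,d\mu(v)\,d\mu(u)&\lesssim M^2g(z).\label{double}
\end{align}
\end{lemm}

\begin{proof}
We may take $x=0$. Set
\[
\varphi(t)=|g(\gamma(t))|+|g(\gamma(-t))|,\qquad \psi(t)=Mg(\gamma(t))+Mg(\gamma(-t)).
\]
By the bounds on $|\gamma'|$ and periodicity, the mean of $|g\circ\gamma|$ over any compact interval containing $y$ is $\lesssim Mg(\gamma(y))$. The same holds with $Mg$ in place of $g$. Hence, for $y\in\mathbb{R}$ and $r>0$,
\begin{equation}\label{means}
\int_y^{y+r}\varphi\lesssim r\,\psi(y),\qquad \int_0^r\varphi\lesssim r\,Mg(z),\qquad \int_0^r\psi\lesssim r\,M^2g(z).
\end{equation}

Write $u=\gamma(\pm s)$ and $v=\gamma(\pm t)$ with $0\le t<\epsilon\le s\le P/2$. Both $s-t$ and $s+t$ are at distance at least $s-t$ from $P\mathbb{Z}$. So for every choice of signs \eqref{bilip} gives
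\[
|u-z|\ge s/L,\qquad |u-v|\ge (s-t)/L.
\]
The left side of \eqref{single} is therefore $\lesssim\int_\epsilon^{P/2}\varphi(s)\,ds/s$. The range of integration is covered by at most $\log_2(P/\epsilon)$ intervals $[2^j\epsilon,2^{j+1}\epsilon]$, and each contributes $\lesssim Mg(z)$ by \eqref{means}. This proves \eqref{single}.

In the same way, the left side of \eqref{double} is at most a constant times
\[
\int_\epsilon^\infty\int_0^\epsilon\frac{\varphi(s)+\varphi(t)}{s\,(s-t)}\,dt\,ds.
\]
Where $s-t\ge\epsilon$ we have $s-t\ge s/2$. Summing over the intervals $[2^j\epsilon,2^{j+1}\epsilon]$ again, we see that this region contributes at most
\[
2\epsilon\int_\epsilon^\infty\frac{\varphi(s)}{s^2}\,ds+\frac2\epsilon\int_0^\epsilon\varphi(t)\,dt\lesssim Mg(z).
\]
Here $Mg(z)\le M^2g(z)$, because $|g|\le Mg$ almost everywhere.

In the remaining region put $r=s-t\in(0,\epsilon)$. For fixed $r$, the variable $t$ runs over $(\epsilon-r,\epsilon)$ and $s=t+r$ runs over $(\epsilon,\epsilon+r)$. Since $s\ge\epsilon$, this region contributes at most
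\[
\frac1\epsilon\int_0^\epsilon\Big(\frac1r\int_{\epsilon-r}^{\epsilon+r}\varphi\Big)\,dr
\lesssim\frac1\epsilon\int_0^\epsilon\psi(\epsilon-r)\,dr\lesssim M^2g(z),
\]
by the first and third inequalities in \eqref{means}.
\end{proof}

The geometry of the curve enters through the function
\begin{equation}\label{defF}
F(x,\epsilon)=\pi i\,\big(1-T_\epsilon1(z)\big)=\pi i-\int_{x+\epsilon}^{x+P-\epsilon}\frac{\gamma'(t)}{\gamma(t)-\gamma(x)}\,dt.
\end{equation}
This is the function $F$ of \cite{P}, written without logarithms. By dominated convergence it is continuous on $\mathbb{R}\times(0,P/2)$. By \eqref{bilip} it is bounded when $\epsilon$ stays away from $0$.

\begin{lemm}\label{formula}
Let $f\in L^2(\Gamma,\mu)$ and $g=Tf$, and suppose that $M^2g(z)<\infty$. Then
\begin{equation}\label{identity}
T_\epsilon f(z)+\frac{F(x,\epsilon)}{\pi i}\,T_\epsilon g(z)=\frac1{\pi^2}\int_E\int_J\frac{g(u)+g(v)}{(u-z)(u-v)}\,dv\,du.
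\end{equation}
In particular,
\begin{equation}\label{key}
\Big|T_\epsilon f(z)+\frac{F(x,\epsilon)}{\pi i}\,T_\epsilon g(z)\Big|\lesssim M^2g(z).
\end{equation}
\end{lemm}

\begin{proof}
Let $h(w)=g(w)\chi_E(w)/(w-z)$. Then $h\in L^2(\Gamma,\mu)$ and $\frac1{\pi i}\int_\Gamma h\,dw=T_\epsilon g(z)$. From $\frac{w-z}{w-u}=1+\frac{u-z}{w-u}$ we get, for almost every $u$,
\[
T(g\chi_E)(u)=T_\epsilon g(z)+(u-z)\,Th(u).
\]
By \eqref{classical}, $f=Tg=T(g\chi_E)+T(g\chi_J)$. Divide this by $\pi i(u-z)$ and integrate over $E$:
\[
T_\epsilon f(z)=T_\epsilon1(z)\,T_\epsilon g(z)+\frac1{\pi i}\int_E Th(u)\,du+\frac1{\pi i}\int_E\frac{T(g\chi_J)(u)}{u-z}\,du.
\]
The last identity in \eqref{classical}, applied to $h$, shows that the middle term equals $-T_\epsilon g(z)-\frac1{\pi i}\int_J Th(v)\,dv$. Hence the left side of \eqref{identity} is
\[
-\frac1{\pi i}\int_J Th(v)\,dv+\frac1{\pi i}\int_E\frac{T(g\chi_J)(u)}{u-z}\,du.
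\]
Apart from the two endpoints of $J$, each Cauchy Integral here is evaluated off the support of its density. So it is an ordinary integral:
\[
Th(v)=\frac1{\pi i}\int_E\frac{g(u)\,du}{(u-z)(u-v)},\qquad
T(g\chi_J)(u)=-\frac1{\pi i}\int_J\frac{g(v)\,dv}{u-v}.
\]
Substituting these expressions gives \eqref{identity}. Estimate \eqref{double} justifies the use of Fubini's theorem and also yields \eqref{key}.
\end{proof}

\section{Reduction to the decay of $F$}

In view of \eqref{key}, inequality \eqref{m2} holds precisely when $F$ compensates for the logarithmic growth of $T_\epsilon g$.

\begin{lemm}\label{reduction}
Inequality \eqref{m2} holds if and only if
\begin{equation}\label{decay}
\sup_{x\in\mathbb{R}}|F(x,\epsilon)|=O\big(1/|\log\epsilon|\big)\quad\text{as }\epsilon\to0.
\end{equation}
\end{lemm}

\begin{proof}
Suppose that \eqref{decay} holds. Since $F$ is bounded for $\epsilon$ away from $0$, we have $|F(x,\epsilon)|\log(P/\epsilon)\lesssim1$ on all of $\mathbb{R}\times(0,P/2)$. Let $g=Tf$. We may assume that $M^2g(z)<\infty$, and then \eqref{key} and \eqref{single} give
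\[
|T_\epsilon f(z)|\lesssim M^2g(z)+|F(x,\epsilon)|\log\frac P\epsilon\;Mg(z)\lesssim M^2g(z).
\]
This is \eqref{m2}.

Conversely, suppose that \eqref{m2} holds and fix $z=\gamma(x)$. Choose $g$ with $|g|=1$ so that
\[
\frac{g(\gamma(t))\,\gamma'(t)}{\gamma(t)-z}>0\quad\text{for almost every }t.
\]
Then $M^2g\equiv1$ and
\[
|T_\epsilon g(z)|=\frac1\pi\int_E\frac{d\mu(w)}{|w-z|}\ge\frac{2}{\pi L^2}\log\frac{P}{2\epsilon}.
\]
The function $f=Tg$ belongs to $L^2(\Gamma,\mu)$ and satisfies $Tf=g$, so $|T_\epsilon f(z)|\le C$ by \eqref{m2}. Now \eqref{key} gives $|F(x,\epsilon)|\log\frac{P}{2\epsilon}\lesssim1$ uniformly in $x$, and \eqref{decay} follows.
\end{proof}

\section{Proof of the Theorem}

By Lemma \ref{reduction}, the Theorem follows from the next statement.

\begin{lemm}\label{geometry}
Conditions \eqref{decay} and \eqref{second} are equivalent.
\end{lemm}

\begin{proof}
The arc $E$ runs from $\gamma(x+\epsilon)$ to $\gamma(x-\epsilon)$ and avoids $z=\gamma(x)$. Therefore
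\[
\exp\int_E\frac{dw}{w-z}=\frac{\gamma(x-\epsilon)-\gamma(x)}{\gamma(x+\epsilon)-\gamma(x)},
\]
and \eqref{defF} gives
\[
e^{F(x,\epsilon)}-1=\frac{\gamma(x+\epsilon)+\gamma(x-\epsilon)-2\gamma(x)}{\gamma(x)-\gamma(x-\epsilon)}.
\]
The denominator has modulus between $\epsilon/L$ and $L\epsilon$. So \eqref{second} is equivalent to
\begin{equation}\label{expdecay}
\sup_{x\in\mathbb{R}}\big|e^{F(x,\epsilon)}-1\big|=O\big(1/|\log\epsilon|\big)\quad\text{as }\epsilon\to0.
\end{equation}
Clearly \eqref{decay} implies \eqref{expdecay}.

Conversely, assume \eqref{expdecay}. Choose $\epsilon_0\in(0,P/2)$ so that $|e^F-1|\le1/2$ on the strip $\mathbb{R}\times(0,\epsilon_0)$, and let $\Log$ be the principal logarithm. The function $F-\Log e^F$ is continuous on the strip and takes values in $2\pi i\mathbb{Z}$, so it is constant. By \eqref{classical} there is an $x$ with $T1(\gamma(x))=1$, that is, with $F(x,\epsilon)\to0$ as $\epsilon\to0$. Hence the constant is $0$, and on the whole strip
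\[
|F|=|\Log e^F|\le2\,|e^F-1|.
\]
This gives \eqref{decay}, and completes the proof of the lemma and of the Theorem.
\end{proof}

\begin{rem*}
Asymptotic conformality is in fact a consequence of \eqref{second}, and hence of \eqref{m2}. Let $b-a>0$ be small and let $\ell$ be the affine map that agrees with $\gamma$ at $a$ and $b$. Let $m$ be the maximum of $|\gamma-\ell|$ on $[a,b]$, attained at $x\in(a,b)$, and put $\epsilon=\min(x-a,b-x)$. The function $\gamma-\ell$ has the same second differences as $\gamma$ and vanishes at one of the points $x\pm\epsilon$. So $2m\le m+C'\epsilon/|\log\epsilon|$, and $m=o(b-a)$ uniformly. For $w\in\gamma([a,b])$ we conclude that
\[
|\gamma(a)-w|+|w-\gamma(b)|\le|\gamma(a)-\gamma(b)|+2m=(1+o(1))\,|\gamma(a)-\gamma(b)|.
\]
\end{rem*}

\section{An explicit example}

A recursive construction in \cite[Section 5]{P} shows that \eqref{m2} can hold on a curve that is not $C^1$. The familiar slow spiral serves the same purpose. Put $\gamma(0)=0$ and
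\[
\gamma(t)=t\,e^{i\theta(t)},\qquad\theta(t)=\log\log\frac1{|t|},\qquad 0<|t|\le e^{-2}.
\]
There is no tangent at $0$, since $\theta(t)\to\infty$ as $t\to0$. Differentiation gives $|\gamma'(t)|\le2$ and $|\gamma''(t)|\lesssim\big(|t|\log(1/|t|)\big)^{-1}$. For $0<|t|\le\rho\le e^{-2}$ we also have
\begin{equation}\label{linear}
\big|\gamma(t)-t\,e^{i\theta(\rho)}\big|\le|t|\,\frac{\log(\rho/|t|)}{\log(1/\rho)}\le\frac{\rho}{\log(1/\rho)}.
\end{equation}
It follows that $|\gamma(s)-\gamma(t)|\ge|s-t|/2$. Indeed, if $st\ge0$ use $|\gamma(t)|=|t|$, and otherwise use \eqref{linear} with $\rho=\max(|s|,|t|)$. Close the arc by a simple arc outside the disc $\{|w|\le e^{-2}\}$, so that the resulting periodic parametrization is smooth with nonzero derivative off $P\mathbb{Z}$. This parametrization is bilipschitz.

Let $\epsilon$ be small. If $2\epsilon\le|x|\le P/2$, then $|\gamma''|\lesssim(\epsilon|\log\epsilon|)^{-1}$ on $[x-\epsilon,x+\epsilon]$, and \eqref{second} follows from Taylor's formula. If $|x|<2\epsilon$, it follows from \eqref{linear} with $\rho=3\epsilon$, because linear functions have zero second differences. By the Theorem, this curve satisfies \eqref{m2}.

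\end{document}
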